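\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\font\russ=wncyr10
\def\sha{\hbox{\russ\char88}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}_{A,L/K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\SC}{\mathrm{SC}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fib}{Fib}
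\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The refined Birch and Swinnerton-Dyer formula]{On the refined Birch and Swinnerton-Dyer formula in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns, Kakde and Kim formulated an equivariant Birch and Swinnerton-Dyer conjecture over global function fields and, for finite Tate-Shafarevich group, proved it modulo a finite subgroup of a relative $K$-group. We give a short proof of their theorem. It rests on the fact that, however wild the ramification, Frobenius on suitably twisted crystalline cohomology factors through a perfect complex. The proof also shows that the finite ambiguity disappears once the auxiliary local subgroups are small enough.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
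\tableofcontents

\section{Introduction}

\subsection{} Let $K$ be a global function field of characteristic $p$, let $A$ be an abelian variety over $K$, and let $L/K$ be a finite Galois extension with group $G$.

After work of Tate \cite{Ta}, Schneider \cite{Sch}, Bauer \cite{Ba} and others, Kato and Trihan \cite{KT} proved that the Birch and Swinnerton-Dyer conjecture holds for $A$ over $L$ as soon as one primary component of $\sha(A/L)$ is finite. Burns, Kakde and Kim refined the conjecture to an equality in $K_0(\Z[G],\R[G])$. Under the same hypothesis, their main result \cite[Th.~4.10]{BKK} determines the orders of vanishing of the Hasse-Weil-Artin $L$-series and proves the equality modulo a finite group $\cT$. This group is trivial if $A/K$ is semistable and $L/K$ is tame. The result is the starting point for the explicit formulas of Kim, Tan, Trihan and Tsoi \cite{KTTT}.

In this article we give a simpler proof of that theorem.

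The difficulty lies at $p$. Kato and Trihan construct two morphisms $\iota,\varphi\colon I\to P$ between complexes of crystalline cohomology. The fibre of $\iota$ is coherent cohomology, the fibre of $\iota-\varphi$ is dual to the Selmer complex, and $\varphi\iota^{-1}$ computes the $L$-series. If $I$ and $P$ are perfect over $\Z_p[G]$, the conjecture reduces to linear algebra, but for wild extensions they need not be perfect. In \cite{BKK} the linear algebra is therefore carried out once over a maximal order, and once for tame subextensions, where perfectness is proved by Kummer-\'etale descent.

We observe that it is enough for $\varphi$ to \emph{factor through} a perfect complex. If $\varphi=ba$, then interchanging $a$ and $b$ gives perfect complexes with the same two fibres and the same $L$-series (Lemma \ref{swap}). Such a factorisation exists because $\varphi$ multiplies orders of vanishing along the branch locus by $p$, whereas raising the order by a \emph{fixed} amount already factors through a perfect complex (Proposition \ref{key}).

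Thus a single argument treats all types of reduction and ramification, with no maximal orders and no Kummer-\'etale site. We also do without the isocrystals attached to Artin characters and the extended trace formula of \cite[App.~B]{BKK}, since the usual trace formula for twists of the curve suffices.

The argument gives more than the theorem of \cite{BKK}. The conjectural equality holds \emph{exactly}, for every $A$ and $L$, provided that the local subgroups on which it depends are small enough at the wild places. We know of no earlier proof of this. An elementary appendix treats the remaining choices of subgroups. For these an error in $\cT$ can really occur, and they are the only reason that this group appears below.

From \cite{BKK} we take the formulation of the problem and the linear algebra of Lemma \ref{euler}, which we prove again. We use none of its theorems. Our arithmetic inputs are non-equivariant results that are also used there, and we state them as they are needed. The overall framework, including the use of cohomologically trivial lattices, is that of \cite{KT}. That Frobenius contracts sections vanishing on a divisor is familiar from the trace formulas modulo $p$ of Deligne \cite{De} and Anderson \cite{An}, and it is combined with such lattices, for Drinfeld modules, in \cite{FGHP}. Working modulo perfect complexes goes back to Buchweitz and to Rickard \cite{Ri}, and twisting Frobenius by an automorphism is a device of Deligne and Lusztig \cite{DL}.

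\subsection{} We use the following notation. Let $\pi\colon X_L\to X$ be the cover of smooth proper curves over $\F_p$ given by $L/K$, and let $\cA$ and $\cA_L$ be the N\'eron models of $A$ over $X$ and $X_L$. Fix a dense open $U\subseteq X$ over which $\pi$ is \'etale and $A$ has good reduction. Put $U_L=\pi^{-1}(U)$, let $S$ be the reduced divisor $X\setminus U$ (possibly empty), and put $E=\pi^*S$. For $v\in S$ let $\varpi$ be a uniformiser of the complete local ring $\cO_v$, and put $L_v=\prod_{w\mid v}L_w$. For an ideal $\fa$ we write $\cA(\fa)$ for the kernel of reduction modulo $\fa$.

The dual of $A$ is $A^t$. We write $M^*$ for the Pontryagin dual of $M$ and $M_\Q$ for $\Q\otimes M$. Duals carry the contragredient action, and `c-t' means cohomologically trivial. If $\rho_\psi$ is a representation with irreducible character $\psi$, then $M^\psi$ denotes $\Hom_G(\rho_\psi,M)$, formed after extension of scalars. The fibre $\Fib(f)$ of a map of complexes $f\colon I\to P$ has terms $I^i\oplus P^{i-1}$ and differential $(x,y)\mapsto(dx,fx-dy)$.

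\section{Statement of the main result}

\subsection{Relative $K$-theory} Let $R$ be $\Z$ or $\Z_\ell$ and let $\Omega$ be a field containing $R$. An automorphism $\theta$ of a finitely generated $\Omega[G]$-module $M$ has a class $\langle M,\theta\rangle$ in $K_1(\Omega[G])$, with reduced norm $(\det(\theta\mid M^\psi))_\psi$. We write $\partial$, or $\partial_\ell$ if $R=\Z_\ell$, for the connecting map to $K_0(R[G],\Omega[G])$. Recall that
\[ {\bigoplus}_\ell K_0(\Z_\ell[G],\Q_\ell[G])=K_0(\Z[G],\Q[G])\subset K_0(\Z[G],\R[G]), \]
and that the reduced norm identifies $K_1(\Q_\ell[G])$ with the unit group $\zeta(\Q_\ell[G])^\times$ of the centre. The extended boundary map
\[ \hat\partial\colon\zeta(\R[G])^\times\to K_0(\Z[G],\R[G]) \]
of \cite[\S4.2]{BF} is the homomorphism that satisfies $\hat\partial\circ\mathrm{Nrd}=\partial$ on $K_1(\R[G])$ and equals $\sum_\ell\partial_\ell$ on $\zeta(\Q[G])^\times$.

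Let $C$ be a bounded complex of finitely generated projective $R[G]$-modules such that $\Omega\otimes C$ has cohomology only in degrees $0$ and $1$, and let $h$ be an isomorphism from the first of these groups to the second. Write $\Omega\otimes C$ as the sum of its cohomology and an acyclic complex, and give the first summand the differential $h$. The resulting differential $d_h$ has a contracting homotopy $k$, and
\[ \chi(C,h):=[C^{\rm even},\,d_h+k,\,C^{\rm odd}]\in K_0(R[G],\Omega[G]) \]
is the usual refined Euler characteristic. We omit $h$ if $\Omega\otimes C$ is acyclic. This class is independent of the choices, invariant under quasi-isomorphism, and additive on exact triangles in which one term has finite cohomology. For a finite c-t module $M$ we put $[M]=\chi(M^*[0])$.

\subsection{Arithmetic complexes} A \emph{lattice} at $v\in S$ is a $G$-stable product $W_v=\prod_{w\mid v}W_w$ of full $\cO_v$-lattices $W_w\subset\Lie(A)\otimes_KL_w$. By the normal basis theorem, c-t lattices exist.

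Let $\fm$ be the radical of $\cO_{L_v}$ and put $\Lambda_n=\Lie(\cA)\otimes\fm^n$. Choose coordinates on the formal group of $\cA$ over $\cO_v$. The group law is then $x+y+B(x,y)$, where every monomial of $B$ involves both $x$ and $y$, and $\cA(\fm^n)$ is identified with $\Lambda_n$ as a $G$-set. If
\begin{equation}\label{window} \Lambda_{2n}\subseteq W_v\subseteq\Lambda_n\quad\text{for some }n\ge1, \end{equation}
then $W_v$ is also a subgroup for the formal group law. We denote this subgroup of $A(L_v)$ by $W_v^\circ$. It corresponds to $W_v$ under the canonical isomorphism $\cA(\fm^n)/\cA(\fm^{2n})\cong\Lambda_n/\Lambda_{2n}$.

\begin{definition} A lattice $W_v$ is \emph{admissible} if it satisfies \eqref{window} and both $W_v$ and $W_v^\circ$ are c-t. It is \emph{deep} if \eqref{window} holds for some $n$ with $\Lambda_{2n}\subseteq\varpi W_v$. We use the same terms for families $W=(W_v)_{v\in S}$. \end{definition}

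Every pair of families with the properties listed in \cite[Lem.~3.4]{BKK} has the form $(W^\circ,W)$ with $W$ admissible. This follows from the naturality of the canonical isomorphism with respect to $\cA\times_XX_L\to\cA_L$.

For a family of lattices $W$, let $\cL_W$ be the coherent $\cO_X[G]$-module that equals $\pi_*\pi^*\Lie(\cA)$ on $U$ and has completed stalks $W_v$ on $S$. For a family $V$ of $G$-stable open pro-$p$ subgroups $V_v\subset A(L_v)$ and a prime $\ell$, put
\begin{equation}\label{arith}
C_\ell(V)=\Fib\Bigl(R\Gamma(U_L,T_\ell A)\oplus\bigoplus_{v\in S}V_{v,\ell}[-1]\to\bigoplus_{v\in S}R\Gamma(L_v,T_\ell A)\Bigr).
\end{equation}
Here $R\Gamma(-,T_\ell A)=R\varprojlim R\Gamma_{\rm fl}(-,A[\ell^j])$, the group $V_{v,\ell}$ is $V_v$ if $\ell=p$ and zero otherwise, and the arrow is given by localisation and the Kummer map. Thus $C_\ell(V)\otimes^{\mathbb L}\Q_\ell/\Z_\ell$ is the $\ell$-part of the arithmetic cohomology of \cite[\S2]{KT}. We put
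\[ \SC_\ell(W)=R\Hom_{\Z_\ell}(C_\ell(W^\circ),\Z_\ell)[-2]. \]

Suppose that one primary component of $\sha(A/L)$ is finite. By the main theorem of \cite{KT}, the group $\sha(A/L)$ is then finite, and hence so is $\sha(A^t/L)$. By \cite[\S2.5]{KT}, the complex $C_\ell(V)_\Q$ is then acyclic outside degrees $1$ and $2$, and
\begin{equation}\label{cohom} H^1(C_\ell(V))_\Q=\Q_\ell\otimes A(L),\qquad H^2(C_\ell(V))_\Q=\Hom(A^t(L),\Q_\ell). \end{equation}

The N\'eron-Tate pairing of $A$ over $L$ is $\log(p)\cdot h$ for a non-degenerate $\Q$-valued pairing $h$ (see \cite{Sch}). We view $h$ as an isomorphism from $H^0(\SC_\ell(W))_\Q$ to $H^1(\SC_\ell(W))_\Q$. The action of Frobenius on geometric cohomology gives a Bockstein map $\beta_\ell$ between the same spaces. We shall see in \S\ref{proof} that $\beta_\ell=(-1)^{a_\ell}h$, and, as in \cite{BKK}, this defines $a_\ell\in\{0,1\}$. For admissible $W$ the three terms of \cite[Conj.~4.3]{BKK} are
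\begin{align*}
\chi^{\rm BSD}(W)&=\partial\langle\R\otimes A^t(L),\log p\rangle+{\sum}_\ell\chi(\SC_\ell(W),h),\\
\chi^{\rm coh}(W)&=\chi(R\Gamma(X,\cL_W)^*),\\
\chi^{\rm sgn}&={\sum}_\ell\partial_\ell\langle\Q_\ell\otimes A^t(L),(-1)^{a_\ell}\rangle.
\end{align*}
The first line is the decomposition into primary parts of the Euler characteristic of the Selmer complex of \cite{BKK}, whose completions are the $\SC_\ell(W)$. Our proof will show that the complexes here are perfect and that the first sum is finite. In the last sum only divisors of $|G|$ contribute, since $\Z_\ell[G]$ is otherwise a maximal order.

\subsection{The main result} Let $L_U(A,\psi,s)$ be the $L$-series of $\rho_\psi\otimes V_\ell(A)(-1)$ on $U$, formed with geometric Frobenius elements. Its leading terms at $s=1$ give an element
\[ L^*_U=(L_U^*(A,\psi,1))_\psi\in\zeta(\R[G])^\times. \]

For a finite group $\Gamma$ put $\cK(\Gamma)=K_0(\Z_p[\Gamma],\Q_p[\Gamma])$. For a subquotient $\Xi$, let $\pi^\Gamma_\Xi\colon\cK(\Gamma)\to\cK(\Xi)$ be restriction followed by passage to coinvariants. Given a finite Galois extension $K'/K$, put $G'=\Gal(LK'/K)$ and $H'=\Gal(LK'/K')$, and let $P'$ be generated by the wild inertia subgroups of $H'$. When $\sha(A/L)$ is finite, the group $\cT$ of \cite[\S4.3]{BKK} consists of the torsion elements of $\cK(G)$ that lie in
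\begin{equation}\label{Tcond} \pi^{G'}_G\bigl(\ker\pi^{G'}_{H'/P'}\bigr) \end{equation}
for each $K'$ such that $A/K'$ is semistable and $\sha(A/LK')$ is finite.

\begin{theorem}\label{main} Suppose that some primary component of $\sha(A/L)$ is finite.
\begin{itemize}
\item[(i)] The group $\sha(A/L)$ is finite, and $L_U(A,\psi,s)$ vanishes to order $\dim A^t(L)^\psi$ at $s=1$ for each irreducible character $\psi$ of $G$.
\item[(ii)] If $W$ is admissible, and is deep at each place that ramifies wildly in $L/K$, then in $K_0(\Z[G],\R[G])$ one has
\begin{equation}\label{formula} \hat\partial(L_U^*)=\chi^{\rm BSD}(W)-\chi^{\rm coh}(W)+\chi^{\rm sgn}. \end{equation}
\item[(iii)] For every admissible $W$ the equality \eqref{formula} holds modulo $\cT$.
\end{itemize}
\end{theorem}

Claims (i) and (iii) are \cite[Th.~4.10]{BKK}.

\begin{remark} In \cite{BKK} the left hand side of \eqref{formula} is written $\partial(\mathrm{Nrd}^{-1}L_U^*)$, which equals $\hat\partial(L_U^*)$ whenever it is defined (compare \cite[Rem.~4.6]{BKK}). We use $\hat\partial$ because $L_U^*$ need not be a reduced norm for isotrivial $A$. For example, let $K$ contain $\F_{16}$, let $G$ be the quaternion group of order $8$, acting faithfully on the elliptic curve $y^2+y=x^3$, and let $A$ be the resulting twist. For the symplectic character $\psi$, the series $L_U(A,\psi,s)$ is the truncated zeta function of $L^{\{\pm1\}}$ at $s-\frac12$. It is negative for $1<s<\frac32$, and so its leading term is negative. \end{remark}

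\section{Preliminary results}

\subsection{Two results in homological algebra} A \emph{Frobenius pair} over $\Z_\ell[G]$ is a pair of maps $\iota,\varphi\colon I\to P$ between complexes with bounded, finitely generated cohomology, such that $\iota_\Q$ is a quasi-isomorphism. We call it \emph{perfect} if $I$ and $P$ are perfect. A pair determines an endomorphism $\Phi=\varphi\iota^{-1}$ of each $H^i(P)_\Q$, the traces
\[ \tau(g,r)={\sum}_i(-1)^i\Tr(g\Phi^r\mid H^i(P)_\Q)\qquad(g\in G,\ r\ge1), \]
and the Bockstein map
\[ \beta\colon H^i(\Fib(\iota-\varphi))\to H^{i+1}(\Fib(\iota-\varphi)),\qquad (x,y)\mapsto(0,\iota x). \]
Up to isomorphism these data depend only on the pair in the derived category.

The first result is a form of \cite[Prop.~5.1]{BKK}.

\begin{lemma}\label{euler} For a perfect pair put $C=\Fib(\iota-\varphi)$, $H^i=H^i(P)_\Q$ and $H^i_\diamond=(1-\Phi)H^i$. Suppose that $C_\Q$ is acyclic outside degrees $0$ and $1$ and that $\beta\colon H^0(C)_\Q\to H^1(C)_\Q$ is bijective.
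\begin{itemize}
\item[(i)] One has $H^i=H^i_\diamond$ for $i\ne0$. In degree $0$ the kernel of $1-\Phi$ is $H^0(C)_\Q$, and it is a complement to $H^0_\diamond$.
\item[(ii)] One has $\chi(C,\beta)-\chi(\Fib(\iota))=\partial_\ell\bigl(\prod_i\langle H^i_\diamond,1-\Phi\rangle^{(-1)^i}\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof} There are exact sequences
\[ 0\to\cok(1-\Phi\mid H^{i-1})\to H^i(C)_\Q\to\ker(1-\Phi\mid H^i)\to0. \]
If $1-\Phi$ is not bijective on $H^i$, then $C_\Q$ has cohomology in degrees $i$ and $i+1$, so $i=0$. Hence $\beta$ is the natural map from the kernel to the cokernel of $1-\Phi$ on $H^0$, and (i) follows.

For (ii), take $I$ and $P$ to be bounded complexes of finitely generated projective modules. The complexes $C$ and $\Fib(\iota)$ have the same terms. So the left hand side is the image under $\partial_\ell$ of the ratio, in $K_1(\Q_\ell[G])$, of the two isomorphisms from even to odd terms.

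Write $I_\Q=H\oplus I^a$ and $P_\Q=H\oplus P^a$, with $I^a$ and $P^a$ acyclic and $H$ of zero differential. For $f=\iota$ and for $f=\iota-\varphi$, the filtration
\[ P^a[-1]\subseteq H\oplus P_\Q[-1]\subseteq\Fib(f)_\Q \]
has graded pieces $P^a[-1]$, $\Fib(H(f))$ and $I^a$. The outer pieces are acyclic and independent of $f$. Since $\Q_\ell[G]$ is semisimple, $\Fib(f)_\Q$ is isomorphic to the sum of the three pieces, by a map that is unipotent on each term and respects $\beta$. We may therefore compute the ratio with $I=P=H$ and $\iota=1$. Then $H^i_\diamond$ contributes $\langle H^i_\diamond,1-\Phi\rangle^{(-1)^i}$. The kernel of $1-\Phi$ contributes nothing, because there $d_\beta=\iota$.
\end{proof}

\begin{lemma}\label{swap} Let $(\iota,\varphi)$ be a Frobenius pair such that $\Fib(\iota)$ is perfect and $\varphi$ factors, in the derived category, through a perfect complex. Then there is a perfect pair with the same traces $\tau(g,r)$ and, up to isomorphism, the same $\Fib(\iota)$, $\Fib(\iota-\varphi)$ and $\beta$. \end{lemma}

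\begin{proof} After passing to projective resolutions we may assume that $\varphi$ is a composite $I\xrightarrow{a}Q\xrightarrow{b}P$ of maps of complexes, with $Q$ perfect. After adding a contractible complex to $I$ we may assume that $\iota$ is surjective. Put
\[ Q'=\{(x,q)\in I\oplus Q:\iota x=bq\},\qquad\iota'(x,q)=q,\qquad\varphi'(x,q)=ax. \]
The projection $\mathrm{pr}\colon Q'\to I$ and the map $b$ form a morphism from the pair $\iota',\varphi'\colon Q'\to Q$ to the given pair. The sequence
\[ 0\to Q'\xrightarrow{(\mathrm{pr},\ \iota'-u\varphi')}I\oplus Q\xrightarrow{(\iota-u\varphi,\ -b)}P\to0 \]
is exact for $u=0$. The automorphism $(x,q)\mapsto(x,q-ax)$ of $I\oplus Q$ carries it to the sequence for $u=1$. So our morphism induces quasi-isomorphisms on both fibres, and it commutes with $\beta$. In particular $Q'$ is perfect, because $Q$ and $\Fib(\iota')$ are. Finally, on rational cohomology $\Phi=b\circ a\iota^{-1}$ and $\Phi'=a\iota^{-1}\circ b$, so the traces agree.
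\end{proof}

\subsection{Change of lattices} For admissible $W$ put $c(W)=\chi^{\rm BSD}(W)-\chi^{\rm coh}(W)$ and
\[ \varepsilon(W_v)=[W_v^\circ/(\varpi W_v)^\circ]-[W_v/\varpi W_v]\in\cK(G). \]
The first claim below shows that $\varepsilon(W_v)$ is defined.

\begin{lemma}\label{change}\
\begin{itemize}
\item[(i)] If $W_v$ is a c-t lattice, then $\varpi^kW_v$ is deep and admissible for all large $k$. If $W_v$ is admissible, this holds for all $k\ge1$.
\item[(ii)] The element $c(W)$ has the same value $c$ for all deep admissible $W$. For any admissible $W$ one has $c(W)=c+\sum_{v\in S}\varepsilon(W_v)$.
\end{itemize}
\end{lemma}

\begin{proof} We have $\varpi\Lambda_n=\Lambda_{n+e}$, where $e$ is the ramification index. This gives the assertions about depth. If $W_v$ is deep, then $W_v^\circ/(\varpi W_v)^\circ\cong W_v/\varpi W_v$, and likewise for each $\varpi^kW_v$. So if $W_v$ is also c-t, then $W_v^\circ$ has a complete filtration with c-t quotients and is c-t. This proves (i).

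For admissible families $W'\subseteq W$, the definitions give exact triangles which show that
\[ c(W)-c(W')={\sum}_v\bigl([W_v^\circ/W_v'^\circ]-[W_v/W'_v]\bigr). \]
This vanishes if at each $v$ both lattices satisfy \eqref{window} with the same $n$. Hence $c(W)=c(\varpi^kW)$ for deep $W$. Given deep families $W$ and $W'$, we may thus assume that $W'\subseteq W$. Then $\Lambda_{2ek}\subseteq\varpi^kW'_v\subseteq\varpi^kW_v\subseteq\Lambda_{ek}$ for large $k$, so $c(W)=c(W')$. The last assertion is the case $W'=\varpi W$ of the displayed formula.
\end{proof}

\section{Syntomic cohomology}\label{syn}

In this section and the next we assume that $A$ is semistable over $L$. We put $\fl=\Lie(\cA_L)$ and give $X_L$ the log structure defined by $X_L\setminus U_L$.

\subsection{Dieudonn\'e crystals} Let $D(\cH)$ be the covariant Dieudonn\'e crystal of a $p$-divisible group $\cH$, and let $D^0(\cH)$ be the kernel of its map to $\Lie(\cH)$. On $D^0(\cH)$ the Frobenius $\Fr$ is divisible by $p$, and we put $\varphi=p^{-1}\Fr$. We use two known results.

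The first is the comparison theorem. If $T$ is a smooth curve over $\F_p$ or the spectrum of a local field of characteristic $p$, then
\begin{equation}\label{comp}
R\Gamma(T,T_p\cH)\cong\Fib\bigl(R\Gamma_{\rm crys}(T,D^0(\cH))\xrightarrow{1-\varphi}R\Gamma_{\rm crys}(T,D(\cH))\bigr).
\end{equation}
This comes from an exact sequence of sheaves that is natural in $T$ and $\cH$. It is therefore compatible with restriction, with group actions and with exact sequences in $\cH$. See \cite[Th.~1.1]{TV} for odd $p$. As noted in \cite[\S6]{BKK}, it is given for all $p$ by \cite[Th.~4.44, Prop.~4.83, Rem.~4.85]{ALB}.

The second is the construction, in \cite[\S4.8, \S5.5]{KT}, of a locally free log $F$-crystal $D$ on $X_L$ that extends $D(A[p^\infty])$ from $U_L$ (see also \cite{TV}). It is functorial, so $G$ acts on it, and it commutes with \'etale base change. It has a surjection onto $\fl$, on whose kernel $\Fr$ is divisible by $p$. Let $w\notin U_L$, and let $\cH$ be the $p$-divisible group of the formal group of $\cA_L$ over $\cO_w$. By the construction of $D$ from Raynaud's uniformisation, the inclusion $\cH\to A[p^\infty]$ over $L_w$ induces a map of $F$-crystals $D(\cH)\to D$ over $\cO_w$ that is compatible with the maps to $\fl_w$.

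For $n\ge1$ put
\[ P_n=R\Gamma_{\rm crys}(X_L/\Z_p,D(-nE)),\qquad I_n=\Fib\bigl(P_n\to R\Gamma(X_L,\fl(-nE))\bigr). \]
As in \cite[\S5]{KT}, we compute $P_n$ by the \v Cech-de Rham complex of the divided power envelopes of local embeddings with Frobenius lifts, and regard $I_n$ as a subcomplex. The terms are $p$-torsion free. We replace each embedding by the product of its $G$-conjugates, so that all maps below are maps of complexes of $\Z_p[G]$-modules. Products of embeddings also give compatible models over $U_L$, $\cO_{L_v}$ and $L_v$. Since Frobenius pulls $nE$ back to $pnE$, we obtain maps
\begin{equation}\label{contract} \iota\colon I_n\to P_n,\qquad\varphi\colon I_n\to P_{pn}. \end{equation}

\subsection{A local computation} Fix $w\notin U_L$ and write $\cO_w=\F_q[[t]]$. We compute with the lift $\fS=\Z_q[[t]]$ and the Frobenius $t\mapsto t^p$, where $\Z_q$ is the ring of Witt vectors of $\F_q$. Put $M=D(\fS)$ and $M^0=\ker(M\to\fl_w)$. For $m\ge1$ let
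\[ \mathcal S_m=\Fib\Bigl(\bigl[t^mM^0\xrightarrow{\nabla}t^mM\tfrac{dt}t\bigr]\xrightarrow{1-\varphi}\bigl[t^mM\xrightarrow{\nabla}t^mM\tfrac{dt}t\bigr]\Bigr). \]

The map $\varphi$ raises $t$-adic order. Hence $1-\varphi$ is bijective on $1$-forms. For $j\ge1$ it also induces the natural injection $t^jM^0/t^{j+1}M^0\to t^jM/t^{j+1}M$, whose cokernel is $t^j\fl_w/t^{j+1}\fl_w$. It follows that
\[ \mathcal S_m\cong N_m[-1],\qquad\text{where }N_m=t^mM/(1-\varphi)t^mM^0, \]
and that the $N_j$ for $j\ge m$ form a complete filtration of $N_m$ with $N_j/N_{j+1}=t^j\fl_w/t^{j+1}\fl_w$. Projection to $\fl_w$ gives a map $\lambda\colon N_m\to t^m\fl_w/t^{2m}\fl_w$.

The next result is a version of \cite[Lem.~5.14]{KT}. We give a direct proof, because we need to know $\lambda$ precisely.

\begin{lemma}\label{local} There is an isomorphism $\kappa\colon\cA_L(t^m\cO_w)\to N_m$ with the following properties, each up to a fixed sign.
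\begin{itemize}
\item[(i)] Its composite with $N_m\to H^1(L_w,T_pA)$ is the Kummer map.
\item[(ii)] The map $\lambda\kappa$ is the canonical map $x\mapsto\bar x$ to $t^m\fl_w/t^{2m}\fl_w$.
\end{itemize}
\end{lemma}

\begin{proof} For $x\in\cA_L(t^m\cO_w)$, the $p$-power division points of $x$ in the formal group define an extension $\cH_x$ of $\Q_p/\Z_p$ by $\cH$ over $\cO_w$. It is canonically split modulo $t^m$. Pushing out its crystal along $D(\cH)\to D$ gives an extension
\[ 0\to M\to M_x\to\fS\to0 \]
and a map $M_x\to\fl_w$, with kernel $M_x^0$ say. The ring $\fS/t^{2m}$ is $p$-torsion free and its ideal $(p,t^m)$ has divided powers. So the splitting gives a lift $\xi\in M_x/t^{2m}M_x$ of $1$ with $\nabla\xi=0$ and $\Fr\xi=p\xi$.

We claim that $\xi$ maps to $\pm\bar x$ in $\fl_w/t^{2m}\fl_w$. Over $\cO_w/t^{2m}$, with trivial divided powers on $(t^m)$, the Dieudonn\'e crystal is the Lie algebra of the universal vector extension $\mathbb E(-)$ (see \cite[Ch.~IV]{Me} and \cite[\S3.2]{BM}). Lift $\bar x$ to $\tilde x\in t^m\Lie\mathbb E(\cH)$, which we also view as a point of $\mathbb E(\cH)$ above $x$. Up to the sign of $x$ we have
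\[ \cH_x=\frac{\cH\oplus\Z[1/p]}{\Z\cdot(x,1)},\qquad\mathbb E(\cH_x)=\frac{\mathbb E(\cH)\oplus\mathbb G_a\oplus\Z[1/p]}{\Z\cdot(\tilde x,1,1)}. \]
The isomorphism $\mathbb E(\cH_0)\to\mathbb E(\cH_x)$ given by $(z,a,b)\mapsto(z+a\tilde x,a,b)$ lifts the identity modulo $t^m$. On the vector subgroup it differs from the identity by the exponential of a linear map. It is therefore the crystalline lift \cite[Ch.~IV, Th.~2.2]{Me}. Its derivative sends $(0,1)$ to $(\tilde x,1)$, and this proves the claim.

Since $\bar x$ is divisible by $t^m$, we can choose a lift $\xi_0\in M_x^0$ of $1$ with $\xi_0\equiv\xi+z\pmod{t^{2m}}$ for some $z\in t^mM$. It is unique modulo $t^mM^0$, and $z$ maps to $\mp\bar x$. As $\Fr z\equiv0$, we have $\varphi\xi_0\equiv\xi$, and so
\[ (1-\varphi)\xi_0\equiv z\pmod{t^{2m}}. \]
Thus $(\nabla\xi_0,(1-\varphi)\xi_0)$ is a $1$-cocycle of $\mathcal S_m$. Let $\kappa(x)$ be its class. The last congruence gives (ii). Over $L_w$ this cocycle represents the boundary of $1$ for the Kummer extension of $x$, so the naturality of \eqref{comp} gives (i).

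The construction commutes with Baer sums and with change of $m$. So $\kappa$ is a homomorphism of complete filtered groups. By (ii) it is bijective on graded pieces, and hence it is bijective.
\end{proof}

\subsection{The global comparison} Let $W$ be a family of lattices with
\[ \pi_*\fl(-2nE)\subseteq\cL_W\subseteq\pi_*\fl(-nE). \]
Let $V_v\subseteq\cA_L(\varpi^n\cO_{L_v})$ be the subgroup that corresponds to $W_v$ modulo $\varpi^{2n}$. Let $P_W$ be the fibre of $P_n\to R\Gamma(X,\pi_*\fl(-nE)/\cL_W)$, again realised as a subcomplex. The maps \eqref{contract} induce $\iota,\varphi\colon I_n\to P_W$.

\begin{proposition}\label{global} For this pair there are isomorphisms in $D(\Z_p[G])$
\[ \Fib(\iota)\cong R\Gamma(X,\cL_W)[-1],\qquad\Fib(\iota-\varphi)\cong C_p(V). \]
\end{proposition}

\begin{proof} The first is clear from the definitions. For the second, consider the square of restriction maps from $X_L$ to $U_L$ and to $\coprod_v\Spec\cO_{L_v}$, and from these to $\coprod_v\Spec L_v$. For a coherent sheaf the resulting square of cohomology complexes is homotopy cartesian, by formal glueing. The same then holds for $P_n$, since its square is $p$-complete and reduces modulo $p$ to de Rham cohomology. Hence it holds for $I_n$, for $P_W$ and for $\Fib(\iota-\varphi)$.

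Over $U_L$ and $L_v$, the isomorphism \eqref{comp} identifies $\Fib(\iota-\varphi)$ equivariantly with the cohomology of $T_pA$. Over $\cO_w$ the fibre is $\lambda^{-1}(W_w/t^{2m}\fl_w)[-1]$, where $m$ is the multiplicity of $w$ in $nE$. The Kummer map is injective on pro-$p$ subgroups. So, by Lemma \ref{local}, the fibre over $\cO_{L_v}$ has cohomology only in degree $1$, and restriction maps this $G$-module isomorphically onto the Kummer image of $V_v$.

Finally $H^0(L_v,T_pA)=0$, because $A(L_v)$ is profinite. Thus a morphism $V_v[-1]\to R\Gamma(L_v,T_pA)$ in $D(\Z_p[G])$ is determined by its effect on $H^1$. Our square is therefore the one that defines \eqref{arith}.
\end{proof}

\section{Crystalline cohomology and wild ramification}

The complex $P_n$ is $p$-complete, and its derived reduction $P_n/p$ is the log de Rham cohomology of a vector bundle on $X_L$. So $P_n$ lies in the derived category $D^b$ of $\Z_p[G]$-complexes with bounded, finitely generated cohomology. The following result is the main point of the article.

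\begin{proposition}\label{key} There is an integer $k$ such that, for every $n\ge1$, the natural map $P_{n+k}\to P_n$ factors through a perfect complex of $\Z_p[G]$-modules. \end{proposition}

\begin{proof} A morphism factors through a perfect complex if and only if it vanishes in the Verdier quotient $\mathcal D$ of $D^b$ by the perfect complexes. Call a tower $(M_n)_n$ \emph{null} if, for some $k$, all the maps $M_{n+k}\to M_n$ vanish in $\mathcal D$.

Null towers are closed under extension. Indeed, let $M'_n\to M_n\to M''_n$ be a tower of exact triangles, and suppose that $k$ works for both outer terms. Then $M_{n+2k}\to M_{n+k}$ factors in $\mathcal D$ through $M'_{n+k}$, whose map to $M_n$ vanishes.

Let $\mathcal F$ be a $G$-equivariant vector bundle on $X_L$. The stalks of $\pi_*\mathcal F$ on $U$ are c-t, because $\pi$ is \'etale there. Its generic fibre is free over $K[G]$, by Galois descent and the normal basis theorem. Choosing a free $\cO_v[G]$-sublattice at each $v\in S$, we obtain an $\cO_X[G]$-module $\mathcal W$ with c-t stalks such that $\pi_*\mathcal F(-kE)\subseteq\mathcal W\subseteq\pi_*\mathcal F$ for some $k$. This gives factorisations
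\[ R\Gamma(X_L,\mathcal F(-(n+k)E))\to R\Gamma(X,\mathcal W(-nS))\to R\Gamma(X_L,\mathcal F(-nE)). \]
The middle complex has finite cohomology and is computed by a bounded \v Cech complex of c-t, hence projective, $\F_p[G]$-modules. It is therefore perfect over $\F_p[G]$, and so over $\Z_p[G]$. Thus the tower $R\Gamma(X_L,\mathcal F(-nE))$ is null.

The tower $P_n/p$ is an extension of (shifts of) two such towers, for the bundles $D|_{X_L}$ and $D|_{X_L}\otimes\Omega^1_{X_L}(\log)$. So it is null, and by induction so is $P_n/p^j$ for every $j$.

Now let $p^j$ be the $p$-part of $|G|$. On any $M$ in $D^b$, multiplication by $|G|$ factors through the perfect complex $\Z_p[G]\otimes_{\Z_p}M$. Hence $p^j=0$ in $\mathcal D$, and so $P_n\to P_n/p^j$ is a monomorphism in $\mathcal D$. It follows that the tower $P_n$ is null.
\end{proof}

\section{Trace formulas and height pairings}

For $\ell\ne p$ we define the \emph{geometric pair} by
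\[ I=P=R\Gamma_c(U_L\otimes_{\F_p}\overline\F_p,T_\ell A), \]
with $\iota=1$ and $\varphi$ the geometric Frobenius. It is perfect by \cite[Rapport, Th.~4.9]{De}, since $\pi_*T_\ell A$ is a lisse sheaf of free $\Z_\ell[G]$-modules on $U$. For $\ell=p$, when $A/L$ is semistable, the geometric pair is $\iota,\varphi\colon I_n\to P_n$ for some $n\ge1$. These pairs share three properties.

\begin{itemize}
\item[(a)] One has $\Fib(\iota-\varphi)=C_\ell(V)$ with $V_v=\cA_L(\varpi^n\cO_{L_v})$, compatibly with extension of constants. For $\ell\ne p$ this is Galois descent, and for $\ell=p$ it is Proposition \ref{global} with $\cL_W=\pi_*\fl(-nE)$.
\item[(b)] With $u=p^{1-s}$, the Hasse-Weil series of $A$ on $U_L$ is $\exp\sum_r\tau(1,r)u^r/r$. For $\ell\ne p$ this is Grothendieck's trace formula. For $\ell=p$ it is \cite[Th.~6.3]{ELS}, since $P_{n,\Q}$ is rigid cohomology with compact support \cite[\S4.3, \S4.9, Prop.~5.15]{KT}.
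\item[(c)] Let $\Gamma_m=\Gal(\F_{p^m}/\F_p)$, with Frobenius generator $\sigma$. By the K\"unneth formula, replacing $X_L$ by $X_L\otimes\F_{p^m}$ tensors $I$ and $P$ with $\Z_\ell[\Gamma_m]$ and replaces $(\iota,\varphi)$ by $(\iota\otimes1,\varphi\otimes\sigma)$.
\end{itemize}

\begin{lemma}\label{trace} The traces $\tau(g,r)$ of the geometric pair are rational and independent of $\ell$, and
\begin{equation}\label{logL} \log L_U(A,\psi,s)=\sum_{r\ge1}\frac{u^r}{r}\cdot\frac1{|G|}\sum_{g\in G}\psi(g)\tau(g,r). \end{equation}
\end{lemma}

\begin{proof} Put $m=r|G|$. The element $(g^{-1},\sigma^r)$ generates a group of order $|G|$ that acts freely on $X_L\otimes\F_{p^m}$. The quotient is a smooth proper curve, finite over $X$, on which $A$ is semistable if it is so on $X_L$. Its rational cohomology is the invariant part of that of $X_L\otimes\F_{p^m}$. By (c), the alternating trace of $\Phi^r$ on this cohomology is
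\[ \frac1{|G|}\sum_{j\bmod|G|}\tau(g^{-j},r)\Tr(\sigma^{r(j+1)}\mid\Q_\ell[\Gamma_m])=r\,\tau(g,r). \]
By (b), applied to the components of the quotient, this number is rational and independent of $\ell$. For $\ell\ne p$ the identity \eqref{logL} is Grothendieck's formula for $\rho_\psi\otimes V_\ell(A)$, whose cohomology is $(\rho_\psi\otimes H^i(P))^G$.
\end{proof}

Let $\mathcal B\subseteq\cA_L$ be the \'etale sheaf of sections that vanish on $nE$. By Kummer theory and excision, the complex in (a) is the $\ell$-adic completion of $R\Gamma(X_L,\mathcal B)[-1]$. So the class $\eta\in H^1(\F_p,\Z_\ell)$ that sends Frobenius to $1$ acts on its cohomology by cup product. The next result is well known (see \cite{Sch}, \cite[3.3.6.2, \S6.8]{KT} and \cite{GS}), and we recall the argument.

\begin{lemma}\label{height}\
\begin{itemize}
\item[(i)] The Bockstein map of the geometric pair is cup product with $\pm\eta$.
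\item[(ii)] If $\sha(A/L)$ is finite, then cup product with $\eta$ induces $\pm h$ between the spaces \eqref{cohom}. This holds for every $\ell$ and does not require semistability.
\end{itemize}
\end{lemma}

\begin{proof} Put $m=\ell^j$ and $\epsilon=1-\sigma$. The module $(\Z/m)[\Gamma_m]/(\epsilon^2)$ is an extension of $\Z/m$ by itself with class $\pm\eta$. By (c), twisting the coefficients by this module gives the fibre of $\iota-\varphi+\epsilon\varphi$ on $(I/m)[\epsilon]\to(P/m)[\epsilon]$. The associated connecting map is $(x,y)\mapsto(0,\varphi x)$, which agrees with $\beta$ on cohomology. Letting $j$ grow gives (i).

For (ii), a point $y\in A^t(L)$ defines an extension of the identity component of $\cA_L$ by $\mathbb G_m$. Its pull-back by $x\in\mathcal B(X_L)$ is a line bundle $y(x)$ whose degree over $\F_p$ is $\pm h(x,y)$ (see \cite{Sch}). The second identification in \eqref{cohom} is induced by these extensions and by the trace map $H^3_{\rm fl}(X_L,\Z_\ell(1))\to\Z_\ell$. So the value of $\eta\cup x$ on $y$ is, up to sign, the trace of $\eta\cup c_1(y(x))$. By class field theory this is $\pm\deg y(x)$.
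\end{proof}

\section{Proof of the main result}\label{proof}

We now allow $A$ to have arbitrary reduction, and we assume that some primary component of $\sha(A/L)$ is finite. As recalled above, $\sha(A/L)$ is then finite.

\subsection{Perfect pairs}

\begin{proposition}\label{pair} For each prime $\ell$ there are a deep admissible family $W$ and a perfect Frobenius pair over $\Z_\ell[G]$ with the following properties.
\begin{itemize}
\item[(i)] $\Fib(\iota-\varphi)\cong C_\ell(W^\circ)$ and $\Fib(\iota)\cong\Z_\ell\otimes R\Gamma(X,\cL_W)[-1]$.
\item[(ii)] The traces of the pair satisfy \eqref{logL}.
\item[(iii)] The Bockstein map induces $\pm h$ between the spaces \eqref{cohom}.
\end{itemize}
\end{proposition}

\begin{proof} If $\ell\ne p$, the geometric pair has these properties for every $W$.

Let $\ell=p$. Choose $m\in\{3,4\}$ prime to $p$, and put $L'=L(A[m])$, $G'=\Gal(L'/K)$ and $N=\Gal(L'/L)$. Then $L'/K$ is unramified over $U$, and $A/L'$ is semistable by Raynaud's criterion. We apply the preceding sections to $L'/K$. We shall not need $\sha(A/L')$ to be finite.

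Choose a family $W'_0$ of c-t lattices for $L'/K$ and an integer $b$ with
\[ \pi_*\fl(-bE)\subseteq\cL_{W'_0}\subseteq\pi_*\fl. \]
Put $W'=\varpi^nW'_0$ and $W=(W')^N$. For large $n$ both are deep and admissible, by Lemma \ref{change}(i). Also $W^\circ=(W'^\circ)^N$, since our coordinates are defined over $\cO_v$.

The passage from formal coordinates on $\cA$ to formal coordinates on $\cA_{L'}$ is an analytic map tangent to the identity of the Lie algebra. By the inverse function theorem it maps $\varpi^nW'_{0,v}$ onto itself for large $n$. So the subgroups attached to $W'$ in Proposition \ref{global} are the $W_v'^\circ$. That proposition then gives (i), over $L'$, for the pair $I_n\to P_{W'}$. Its fibre $\Fib(\iota)$ is perfect because $\cL_{W'}$ has c-t stalks. Rationally this pair is the geometric pair, so Lemmas \ref{trace} and \ref{height}(i) apply to it.

Let $k$ be as in Proposition \ref{key}, and take $n\ge b+k$. Then $pn\ge n+b+k$, so $\varphi$ factors as
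\[ I_n\to P_{pn}\to P_{n+b+k}\to P_{n+b}\to P_{W'}, \]
and hence through a perfect complex. By Lemma \ref{swap} we may replace the pair by a perfect pair over $\Z_p[G']$.

Now apply $R\Gamma(N,-)$. This gives a perfect pair over $\Z_p[G]$. It satisfies (i) by Galois descent over $U_L$ and $L_v$, because $W'$ and $W'^\circ$ are c-t. Its traces are the averages over cosets of $N$ of the traces for $L'$, which gives (ii). Its rational Bockstein map is cup product with $\pm\eta$, since this commutes with restriction from $L$ to $L'$. So Lemma \ref{height}(ii) gives (iii).
\end{proof}

\subsection{The proof of Theorem \ref{main}} Let $W$ be the family given by Proposition \ref{pair} for $\ell=p$. It serves for every $\ell$. By property (ii),
\begin{equation}\label{det} L_U(A,\psi,s)={\prod}_i\det\bigl(1-u\Phi\mid\Hom_{\Z_\ell}(H^i(P),\Q_\ell)^\psi\bigr)^{(-1)^{i+1}}. \end{equation}

Apply $R\Hom_{\Z_\ell}(-,\Z_\ell)[-1]$ to the pair. We obtain a perfect pair whose rational cohomology in degree $1-i$ is dual to $H^i(P)_\Q$, and for which
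\[ \Fib(\iota-\varphi)\cong\SC_\ell(W),\qquad\Fib(\iota)\cong\Z_\ell\otimes R\Gamma(X,\cL_W)^*[-2]. \]
Its Bockstein map $\beta_\ell$ is, up to sign, the transpose of the previous one. So $\beta_\ell=(-1)^{a_\ell}h$ for some $a_\ell\in\{0,1\}$, and this map is bijective. Thus Lemma \ref{euler} applies.

By Lemma \ref{euler}(i), the function \eqref{det} vanishes at $u=1$ to order $r_\psi=\dim A^t(L)^\psi$. This proves Theorem \ref{main}(i).

Put $z_\psi=\lim_{u\to1}(1-u)^{-r_\psi}L_U(A,\psi,s)$. Since the traces in \eqref{logL} are rational, $z=(z_\psi)_\psi$ lies in $\zeta(\Q[G])^\times$. By \eqref{det} it is the reduced norm of the product in Lemma \ref{euler}(ii). Hence
\[ \partial_\ell(z)=\chi(\SC_\ell(W),h)+\partial_\ell\langle\Q_\ell\otimes A^t(L),(-1)^{a_\ell}\rangle-\chi(\Z_\ell\otimes R\Gamma(X,\cL_W)^*). \]
On the other hand $L_U^*(A,\psi,1)=(\log p)^{r_\psi}z_\psi$, and so
\[ \hat\partial(L_U^*)=\partial\langle\R\otimes A^t(L),\log p\rangle+{\sum}_\ell\partial_\ell(z). \]
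Together these two equalities give \eqref{formula} for our family $W$.

By Lemma \ref{change}(ii), the equality \eqref{formula} therefore holds for every deep admissible family. For an arbitrary admissible family its two sides differ by $\sum_v\varepsilon(W_v)$, and $\varepsilon(W_v)=0$ wherever $W_v$ is deep. Claims (ii) and (iii) now follow from Proposition \ref{shallow} below. \qed

\appendix

\section{Lattices that are not deep}

This appendix uses only the formal group law and is independent of \S\S\ref{syn}--\ref{proof}.

\begin{proposition}\label{shallow} Let $W_v$ be an admissible lattice. Then $\varepsilon(W_v)$ lies in $\cT$, and it vanishes if $v$ is at most tamely ramified in $L$. \end{proposition}

\subsection{Frames} Put $d=\dim A$. Let $F/K_v$ be a finite extension and $\Gamma$ a group of $K_v$-automorphisms of $F$. For a non-zero proper ideal $\fa$ of $\cO_F$ put $\Lambda=\fa^{\oplus d}$ and $\Lambda'=(\fa^2)^{\oplus d}$. A \emph{frame} for $(F,\Gamma)$ is a factorisation
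\[ \Lambda'\xrightarrow{\ i\ }W\xrightarrow{\ j\ }\Lambda \]
of the inclusion through a finitely generated projective $\cO_v[\Gamma]$-module. A morphism of frames with the same $\fa$ is an $\cO_v[\Gamma]$-linear map that commutes with $i$ and $j$.

The rule $x+y+iB(jx,jy)$ is an abelian group law on $W$. It descends to $\overline W=W/\varpi W$, because changing an argument of $B$ by an element of $\varpi\Lambda$ changes its value by an element of $\varpi\Lambda'$. Call the resulting $\Gamma$-module $\overline W{}^\circ$. We say that $W$ is \emph{good} if $\overline W{}^\circ$ is c-t, and we then put
\[ \varepsilon(W)=[\overline W{}^\circ]-[\overline W]\in\cK(\Gamma). \]
A c-t lattice is projective. So a component $W_w$ of an admissible lattice is a good frame for $L_w$ and the decomposition group $G_w$, and $\varepsilon(W_v)$ is induced from $\varepsilon(W_w)$.

\begin{lemma}\label{frames} Let $W$ be a frame for $(F,\Gamma)$.
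\begin{itemize}
\item[(i)] If $W\to W'$ is a morphism of frames and one of the two is good, then so is the other, and $\varepsilon(W)=\varepsilon(W')$.
\item[(ii)] If $F/F^\Gamma$ is tame, then $W$ is good and $\varepsilon(W)=0$.
\item[(iii)] If $W$ is good and $\Delta/J$ is a subquotient of $\Gamma$ with $F^J/F^\Delta$ tame, then $\pi^\Gamma_{\Delta/J}\varepsilon(W)=0$.
\item[(iv)] Suppose that $F^\Gamma=K_v$ and that $W$ is good. Let $F_1/F$ be an unramified $p$-extension and put $\Gamma_1=\Gal(F_1/K_v)$. Then $\varepsilon(W)=\pi^{\Gamma_1}_\Gamma\varepsilon(W_1)$ for some good frame $W_1$ for $(F_1,\Gamma_1)$.
\end{itemize}
\end{lemma}

\begin{proof} For (i), call the morphism $\alpha$. Make $W''=W\oplus W'$ a frame by means of $(i,i')$ and $(x,x')\mapsto j'x'$. The maps $(x,x')\mapsto x'$ and $(x,x')\mapsto x'-\alpha x$ give exact sequences
\[ 0\to\overline W\to\overline{W''}{}^\circ\to\overline{W'}{}^\circ\to0,\qquad 0\to\overline W{}^\circ\to\overline{W''}{}^\circ\to\overline{W'}\to0, \]
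and the claim follows.

In (ii) the quotients of successive powers of the maximal ideal of $\cO_F$ are c-t. So $\Lambda'$ is itself a frame, and it maps to $W$. By (i) we may assume that $W=\Lambda'$. The powers of the maximal ideal then filter $\overline W{}^\circ$ and $\overline W$ with the same c-t quotients.

For (iii), note that $W^J$ is a frame for $(F^J,\Delta/J)$ and the ideal $\fa^J$. Its reduction modulo $\varpi$ is $\overline W{}^J$, for either group law. So $\pi^\Gamma_{\Delta/J}\varepsilon(W)=\varepsilon(W^J)$, which vanishes by (ii).

For (iv), let $f\colon\Lambda'\to\Lambda$ be any $\cO_v$-linear map such that $\sum_{g\in\Gamma}gfg^{-1}$ is the inclusion. It defines a frame
\[ W(f)=\cO_v[\Gamma]\otimes_{\cO_v}\Lambda,\qquad i(x)={\sum}_gg\otimes f(g^{-1}x),\qquad j(g\otimes z)=gz. \]
Since $W$ is projective, its identity is $\sum_ggf_0g^{-1}$ for some $\cO_v$-linear $f_0$ (Higman's criterion). Take $f=jf_0i$. Then $x\mapsto\sum_gg\otimes jf_0(g^{-1}x)$ is a morphism $W\to W(f)$.

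Let $k_v\subseteq k\subseteq k_1$ be the fields of constants of $K_v$, $F$ and $F_1$, and put $C=\Gal(F_1/F)$. Write $f=\sum_\tau f_\tau$, where $f_\tau$ is semilinear for $\tau\in\Gal(k/k_v)$. Extend each $\tau$ to an automorphism $\tilde\tau$ of $k_1$, with $\tilde1=1$, and put
\[ \tilde f={\sum}_\tau f_\tau\otimes\tilde\tau\colon\ \Lambda'\otimes_kk_1\to\Lambda\otimes_kk_1. \]
As $\Gal(k_1/k_v)$ is abelian, $f\mapsto\tilde f$ commutes with conjugation by $\Gamma_1$. Choose $\theta\in k_1$ with $\Tr_C\theta=1$. Then the sum of the $\Gamma_1$-conjugates of $\theta\tilde f$ is the inclusion, so we have a frame $W_1=W(\theta\tilde f)$ for $(F_1,\Gamma_1)$. The rule
\[ {\sum}_{g\in\Gamma_1}g\otimes z_g\ \mapsto\ {\sum}_{g\in\Gamma_1/C}g\otimes\Tr_C(z_g) \]
is a morphism $W_1^C\to W(f)$. By (i), the frame $W_1^C$ is good and $\varepsilon(W_1^C)=\varepsilon(W)$. Finally, $\overline{W_1}{}^\circ$ is c-t for $C$ by (ii), and its $C$-invariants are c-t for $\Gamma$. So it is c-t for $\Gamma_1$.
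\end{proof}

\subsection{The proof of Proposition \ref{shallow}} The tame case is Lemma \ref{frames}(ii). In general, recall that $\partial_p\colon K_1(\Q_p[\Gamma])\to\cK(\Gamma)$ is surjective for every finite group $\Gamma$.

We first show, by a standard induction argument, that $\varepsilon(W_w)=\partial_p(x)$ is torsion. The function $\nu(\psi)=\mathrm{ord}_p(\mathrm{Nrd}(x)_\psi)$ extends additively to the $\overline\Q_p$-valued characters of $G_w$ and is constant on Galois orbits. By Lemma \ref{frames}(iii) it vanishes on characters induced from linear characters of order prime to $p$. For any linear character of a cyclic group, the sum of its conjugates under the inertia group of $\Q_p$ is an integral combination of such induced characters. So $\nu=0$, by Artin's induction theorem. Thus $\mathrm{Nrd}(x)$ is a unit of the maximal order of the centre. The reduced norms of $\Z_p[G_w]^\times$ have finite index in these units, so $\partial_p(x)$ is torsion.

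It remains to show that $\varepsilon(W_v)$ lies in \eqref{Tcond}, and we do so for every finite Galois extension $K'/K$. Let $F'$ be the completion of $LK'$ at a place above $w$. Put $\Gamma'=\Gal(F'/K_v)$, let $\Pi$ be its wild inertia subgroup, and put $\Delta=H'\cap\Gamma'$. Let $F_1$ be the maximal unramified $p$-extension of $L_w$ in $F'$, and put $N_1=\Gal(F'/F_1)$ and $\Gamma_1=\Gamma'/N_1$.

Since $\Delta\cap N_1=1$, we may regard $\Delta$ as a subgroup of $\Gamma_1$. The wild inertia subgroup of $F_1/F_1^\Delta$ is then the $p$-group $\Delta\cap\Pi N_1$. By the choice of $F_1$, the order of $\Pi N_1/\Pi$ is prime to $p$. So this $p$-group equals $\Delta\cap\Pi$, which lies in $P'$.

By Lemma \ref{frames}(iv) and (iii), we can lift $\varepsilon(W_w)$ to an element $\partial_p\langle M,\theta\rangle$ of $\cK(\Gamma_1)$ that vanishes in $\cK(\Delta/(\Delta\cap\Pi))$. Regarding $M$ as a $\Q_p[\Gamma']$-module gives an element of $\cK(\Gamma')$ with the same images in $\cK(G_w)$ and in $\cK(\Delta)$. Its induction to $G'$ maps to $\varepsilon(W_v)$ in $\cK(G)$. By Mackey's formula this induced element is killed by $\pi^{G'}_{H'/P'}$, because $H'$ and $P'$ are normal in $G'$. \qed

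\begin{remark} The depth condition in Theorem \ref{main}(ii) cannot simply be omitted. Let $G$ have odd order $p$, and let $v$ have residue field $\F_p$ and conductor $2$ in $L$. Let $A$ be an elliptic curve with good ordinary reduction at $v$, whose trace of Frobenius is not $1$ modulo $p$. Then $W_v=\Lambda_1$ is free over $\cO_v[G]$ by \cite[Th.~1.1]{Ko}, and $W_v^\circ=\cA(\fm)$ is c-t by the computation of \cite{LR}. So $W_v$ is admissible. If $\varepsilon(W_v)$ vanished, the dual of $\cA(\fm)/\cA(\fm^{p+1})$ would have the same Fitting ideal as $\F_p[G]$, and so would be killed by $p$. This is impossible, since the formal group has height one. Thus the independence of choices asserted in \cite[Prop.~5.3]{BKK} should be read as a statement about sufficiently small subgroups. \end{remark}

\end{document}
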